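# Margin of Victory in Tournaments: Short Proofs of the Structural Results

Claude

*Autonomous unpublished manuscript*

## Abstract

The *margin of victory (MoV)* of an alternative counts the edge reversals needed to change whether it wins a tournament. Brill, Schmidt-Kraepelin, and Suksompong showed that in a uniformly random tournament, the MoV for the top cycle and for $k$-kings with $k\ge4$ is, with high probability, given by a formula in the degrees. We derive this theorem from a pigeonhole argument of a few lines. The argument shows that the formula holds in *every* tournament in which no alternative is covered, and a variant extends the random result to $3$-kings. We also give short proofs of the other two theorems of their paper, on cover-consistency and degree-consistency.

## 1 Introduction

A tournament records the outcome of one comparison between each pair of alternatives, and a tournament solution uses this record to name the winners. Since many solutions name a large number of winners, Brill, Schmidt-Kraepelin, and Suksompong (2020) proposed to grade alternatives by their *margin of victory (MoV)*, the number of outcomes that have to be overturned before their status changes.

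In a second paper, Brill et al. (2021) proved three theorems about the MoV. Two of them concern its consistency with covering and with outdegrees. The third, which has the most involved proof and is our main subject, determines the MoV exactly in a random tournament. An alternative $x$ can always be removed from the top cycle, or from the $k$-kings, by making it lose all of its comparisons or by making a rival win all of them. The theorem says that for $k\ge4$, with high probability, nothing cheaper works.

The original proof combines a theorem of Fey (2008) on the Banks set, a correspondence between reversal sets and length-bounded cuts, Chernoff bounds for all degrees and for all pairs of large vertex sets, and a two-case analysis of a hypothetical small cut. We use none of these. If too few edges are reversed, then some alternative $a$ dominated by $x$ keeps that edge and all of its outgoing edges. Likewise, some alternative $b$ dominating a target $y$ keeps that edge and all of its incoming edges. Any two-step path from $a$ to $b$ then survives automatically, and randomness is needed only to ensure that two-step paths exist.

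The full proof is in Section 3.3 and is independent of Sections 3.1 and 3.2, which treat the two consistency theorems.

### 1.1 Related Work

Theorems 3, 4, and 5 below are due to Brill et al. (2021), and our comparisons refer to the arXiv version of that paper. Their two papers were later combined in a journal article (Brill et al. 2022). Döring and Peters (2023) studied the MoV and its consistency properties in weighted tournaments. Manurangsi and Suksompong (2021) investigated when all alternatives of a random tournament are $k$-kings. The fact that all alternatives are likely to be $2$-kings in the uniform model is classical (Maurer 1980); we include its short proof.

Our key lemma belongs to a line of work on graphs of diameter two. Plesník (1975) showed that their edge-connectivity equals their minimum degree. Hellwig and Volkmann (2004) proved a local version for digraphs, from which the top cycle case of the formula can also be deduced. For undirected graphs of diameter two, Peyrat (1984) showed that deleting fewer edges than the edge-connectivity leaves diameter at most four. Lemma 6 is a directed, local statement of the same type, and we do not claim the underlying graph-theoretic idea as new. Our contribution is to show that it yields the entire theorem on the MoV, and to adapt it to $k=3$.

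Section 3.2 uses the count behind Landau's (1953) theorem on score sequences. It is close in spirit to an identity of Bubboloni and Gori (2018, Prop. 16) for flows in balanced networks. None of the results in this subsection is assumed in our proofs.

## 2 Preliminaries

A *tournament* $T=(V,E)$ is an orientation of the complete graph on a set $V$ of $n\ge2$ *alternatives*. We write $x\succ y$, and say that $x$ *dominates* $y$, if $(x,y)\in E$. Let $D(x)=\{y: x\succ y\}$ and $\overline D(x)=\{y:y\succ x\}$; their sizes are $\operatorname{outdeg}(x)$ and $\operatorname{indeg}(x)$. For $x\neq y$, we say that $x$ *covers* $y$ if $D(y)\subseteq D(x)$, which forces $x\succ y$. All paths are directed, and their length is their number of edges.

### 2.1 Tournament Solutions

A *tournament solution* $S$ assigns to each tournament $T$ a nonempty set $S(T)$ of *winners*, in a way that respects isomorphisms. We consider the following solutions.

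- The *$k$-kings* are the alternatives that have a path of length at most $k$ to each other alternative.
- The *uncovered set* $\mathit{UC}$ consists of the $2$-kings, which are exactly the alternatives that nobody covers.
- The *top cycle* $\mathit{TC}$ consists of the alternatives that have a path to each other alternative.
- The *Copeland set* $\mathit{CO}$ consists of the alternatives of maximum outdegree.
- The *Banks set* $\mathit{BA}$ contains $x$ if $x$ is the top element of a transitive subtournament $B$ such that no alternative outside $B$ dominates all of $B$.

### 2.2 Margin of Victory

For $R\subseteq E$, let $T^R$ be the result of reversing the edges in $R$. The *margin of victory* is

$$
\mathsf{MoV}_S(x,T)=\begin{cases}\phantom{-}\min\{|R| : x\notin S(T^R)\}&\text{if }x\in S(T),\\ -\min\{|R| : x\in S(T^R)\}&\text{if }x\notin S(T),\end{cases}
$$

where $\min\emptyset=\infty$. The *distance* between $T$ and $T^R$ is $|R|$.

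## 3 Structural Results

### 3.1 Cover-Consistency

The function $\mathsf{MoV}_S$ is *cover-consistent* if $\mathsf{MoV}_S(x,T)\ge\mathsf{MoV}_S(y,T)$ whenever $x$ covers $y$ in $T$. A solution is *monotonic* if a winner $x$ still wins after an edge $(z,x)$ is reversed. It is *transfer-monotonic* if a winner $x$ still wins after both edges of a path $y\succ z\succ x$ are reversed; we call this a *transfer from $y$ to $x$*.

Brill et al. (2021) prove the next lemma by translating a minimum reversal set edge by edge. A single sorting operation handles winners and non-winners together.

**Lemma 1.** *If $S$ is monotonic and transfer-monotonic, then $\mathsf{MoV}_S$ is cover-consistent.*

*Proof.* Let $x$ cover $y$ in $T$. For any tournament $U$ on $V$, form $U^+$ by making all possible transfers from $y$ to $x$ and orienting the edge between them as $x\succ y$. Form $U^-$ in the same way with the roles of $x$ and $y$ exchanged. Swapping $x$ and $y$ is an isomorphism between $U^+$ and $U^-$.

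We can pass from $U$ to $U^-$, and also from $U^+$ to $U$, using only transfers from $x$ to $y$ and reversals of $(x,y)$. These operations keep $y$ a winner. Their inverses keep $x$ a winner, so they also keep $x$ a non-winner. Together with the isomorphism, this gives

$$
\begin{aligned}
y\in S(U)&\implies y\in S(U^-)\implies x\in S(U^+), &&\text{(a)}\\
x\notin S(U)&\implies x\notin S(U^-)\implies y\notin S(U^+). &&\text{(b)}
\end{aligned}
$$

Moreover, $U^+$ is no farther from $T$ than $U$ is. Indeed, $U^+$ agrees with $T$ on the pair $\{x,y\}$. Also, $T$ has no path $y\succ z\succ x$, so each transfer reverses two edges of which at least one disagreed with $T$.

Since $T^+=T$, implication (a) shows that $x$ wins in $T$ if $y$ does. If only $x$ wins, the claim is trivial. If neither wins, apply (a) to a tournament $U$ nearest to $T$ in which $y$ wins. If both win, apply (b) to a nearest $U$ in which $x$ does not win; if there is none, then $\mathsf{MoV}_S(x,T)=\infty$. In each case $\mathsf{MoV}_S(x,T)\ge\mathsf{MoV}_S(y,T)$. ∎

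The following verification is essentially that of Brill et al. (2021).

**Proposition 2.** *$\mathit{CO}$, $\mathit{TC}$, $\mathit{UC}$, $k$-kings, and $\mathit{BA}$ are monotonic and transfer-monotonic.*

*Proof.* Let $x$ be a winner, and reverse an edge $(z,x)$, possibly together with an edge $(y,z)$.

For $\mathit{CO}$, the outdegree of $x$ rises and no other outdegree does. For $k$-kings, $\mathit{UC}$, and $\mathit{TC}$, a path starting at $x$ never uses $(z,x)$. If it uses $(y,z)$, replace its part up to $z$ by the new edge $(x,z)$. For $\mathit{BA}$, a subtournament $B$ witnessing that $x$ wins does not contain $z$. Only edges at $z$ change, and $z$ is now dominated by $x$, so $B$ is still a witness. ∎

Combining Lemma 1 with Proposition 2, we obtain the first theorem.

**Theorem 3.** *$\mathsf{MoV}_S$ is cover-consistent for every $S\in\{\mathit{CO},\mathit{TC},\mathit{UC},k\text{-kings},\mathit{BA}\}$.*

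### 3.2 Degree-Consistency

The second theorem was originally proved with the max-flow min-cut theorem and a rerouting of edge-disjoint paths. It suffices to count the edges leaving a set.

**Theorem 4.** *$\mathsf{MoV}_{\mathit{TC}}$ is strongly degree-consistent; that is, $\operatorname{outdeg}(x)\ge\operatorname{outdeg}(y)$ implies $\mathsf{MoV}_{\mathit{TC}}(x,T)\ge\mathsf{MoV}_{\mathit{TC}}(y,T)$.*

*Proof.* An alternative $v$ lies outside the top cycle exactly when it belongs to a proper subset of $V$ that no edge leaves. Hence the least number of reversals after which $v$ lies outside the top cycle is the least number of edges leaving a proper subset that contains $v$, namely

$$
f(v)=\min_{v\in X\subsetneq V}\left(\sum_{u\in X}\operatorname{outdeg}(u)-\binom{|X|}{2}\right).
$$

If $f(v)>0$, then $\mathsf{MoV}_{\mathit{TC}}(v,T)=f(v)$. If $f(v)=0$, then any $t\in\mathit{TC}(T)$ dominates $v$, and reversing $(t,v)$ lets $v$ reach everyone, so $\mathsf{MoV}_{\mathit{TC}}(v,T)=-1$.

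It therefore suffices to show that $f(y)\le f(x)$. Take a set $X$ attaining $f(x)$. If $y\in X$, we are done. Otherwise, replace $x$ by $y$ in $X$, which does not increase the expression being minimized. ∎

### 3.3 A Probabilistic Result

We now turn to the main theorem. In the *uniform random model*, the edges are oriented by independent fair coins. Write

$$
\mu(x)=\min\Big(\operatorname{outdeg}(x),\ \min_{y\ne x}\operatorname{indeg}(y)\Big).
$$

**Theorem 5.** *Let $T$ be drawn from the uniform random model. With probability at least $1-n^2(3/4)^{n-2}$, which tends to $1$, the equality*

$$
\mathsf{MoV}_S(x,T)=\mu(x)
$$

*holds simultaneously for all $x\in V$ and all $S\in\{\mathit{TC},k\text{-kings}\}$ with $k\ge4$.*

The proof rests on one deterministic observation.

**Lemma 6.** *Suppose that every alternative of $T$ is a $2$-king. If $x\ne y$ and $R\subseteq E$ satisfies $|R|<\min(\operatorname{outdeg}(x),\operatorname{indeg}(y))$, then some path of length at most four from $x$ to $y$ avoids $R$.*

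*Proof.* For $a\in D(x)$, let $E_a$ consist of $(x,a)$ and all edges leaving $a$. These $\operatorname{outdeg}(x)$ sets are pairwise disjoint, so $R$ misses one of them, say $E_a$. Symmetrically, there is $b\in\overline D(y)$ such that $R$ contains neither $(b,y)$ nor any edge entering $b$.

Take a path of length at most two from $a$ to $b$, of length zero if $a=b$. Each of its edges leaves $a$ or enters $b$, so it avoids $R$. Adding $(x,a)$ and $(b,y)$ gives a walk of length at most four that avoids $R$, and this walk contains the desired path. ∎

*Proof of Theorem 5.* For distinct $a,b$, the $n-2$ events $a\succ c\succ b$ are independent and have probability $1/4$ each. Thus, except with probability at most $n^2(3/4)^{n-2}$, every alternative is a $2$-king and hence belongs to $S(T)$. Assume that this is the case.

Reversing all edges that leave $x$, or all edges that enter some $y\ne x$, removes $x$ from the winners. Hence $\mathsf{MoV}_S(x,T)\le\mu(x)$. Conversely, if $|R|<\mu(x)$, then by Lemma 6, $x$ reaches every other alternative in $T^R$ within four steps, so $x\in S(T^R)$. Hence $\mathsf{MoV}_S(x,T)\ge\mu(x)$. ∎

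This completes the proof of the main theorem. Its second paragraph uses no randomness, so we have also shown the following.

**Corollary 7.** *If $\mathit{UC}(T)=V$, then $\mathsf{MoV}_S(x,T)=\mu(x)$ for all $x\in V$ and all $S\in\{\mathit{TC},k\text{-kings}\}$ with $k\ge4$.*

### 3.4 Extension to 3-Kings

The theorem of Brill et al. (2021) does not cover $k=3$. We can reach this case by finding two untouched sets $E_a$ instead of one. Here, and only in this subsection, we use Hoeffding's (1963) inequality: if $Z$ is a sum of $m$ independent $\{0,1\}$-valued variables and $t\ge0$, then each of the events $Z\le\mathbb E[Z]-t$ and $Z\ge\mathbb E[Z]+t$ has probability at most $e^{-2t^2/m}$.

**Theorem 8.** *In the uniform random model, with probability tending to $1$, we have $\mathsf{MoV}_{3\text{-kings}}(x,T)=\mu(x)$ for all $x\in V$.*

*Proof.* Let $n\ge9$, and consider two properties.

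1. For all distinct $x,y,a$, some $b\in D(a)$ dominates both $x$ and $y$.
2. For all distinct $y,a,a'$, more than $n/4$ alternatives of $D(a)\cup D(a')$ dominate $y$.

Fix a triple. Each of the other $n-3$ alternatives independently qualifies with probability $1/8$ in the first property and $3/8$ in the second. The failure probabilities for this triple are therefore at most $(7/8)^{n-3}$ and $\exp\!\big(-\frac{(n-9)^2}{32(n-3)}\big)$, respectively. By a union bound, with probability tending to $1$, both properties hold in $T$ and in the tournament obtained by reversing all edges of $T$. Assume that they do.

By the first property, every alternative is a $2$-king, and $\mathsf{MoV}_{3\text{-kings}}(x,T)\le\mu(x)$ as before. Suppose for contradiction that $|R|<\mu(x)$ and that $R$ meets every path of length at most three from $x$ to some $y\ne x$.

The indegrees of the $n-1$ alternatives other than $x$ sum to at most $\binom n2$, so $|R|+1\le\mu(x)\le n/2$. Only the edge $(x,y)$ can both leave $x$ and enter $y$. Hence at most $n/4$ edges of $R$ leave $x$, or at most $n/4$ enter $y$. From now on, the only other size bound we use is $|R|<\min(\operatorname{outdeg}(x),\operatorname{indeg}(y))$. After reversing all edges and exchanging $x$ and $y$ if necessary, we may thus assume that at most $n/4$ edges of $R$ enter $y$.

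Define $E_a$ as in Lemma 6, and call $a\in D(x)$ *clean* if $R\cap E_a=\emptyset$. If $a$ is clean, then $a\ne y$, and $(c,y)\in R$ whenever $a\succ c\succ y$, since otherwise a path of length at most three would avoid $R$.

As $|R|<\operatorname{outdeg}(x)$, there is a clean $a$. The first property provides $b$ with $a\succ b\succ y$ and $b\succ x$. The edge $(b,y)$ lies in $R$, but in none of the sets $E_v$ with $v\in D(x)$. So $R$ meets at most $|R|-1\le\operatorname{outdeg}(x)-2$ of these sets, and there is a second clean alternative $a'$. By the second property, more than $n/4$ edges of $R$ enter $y$, a contradiction. ∎

The formula does not extend to $k=2$. Fix $x\neq y$, and reverse $(x,y)$, if present, along with every edge $(x,c)$ such that $c\succ y$. This removes $x$ from $\mathit{UC}$. By Hoeffding's inequality, with high probability it takes $(1/4+o(1))n$ reversals, whereas $\mu(x)=(1/2+o(1))n$.

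## 4 Discussion

The degree formula for the MoV holds in random tournaments because they have diameter two. Although computing the MoV for $k$-kings is NP-hard for $k\ge4$ (Brill et al. 2022), Corollary 7 supplies a condition, checkable in polynomial time, under which the formula is guaranteed to be correct.

The corollary also applies beyond the uniform model. A regular tournament has no covered alternative, so each of its alternatives has MoV equal to $(n-1)/2$ for $\mathit{TC}$ and for all $k\ge4$. In the model of Saile and Suksompong (2020), edges are oriented independently, with each direction having probability at least $p$. There the proof of Theorem 5 gives failure probability at most $n^2(1-p^2)^{n-2}$, which vanishes whenever $p\ge c\sqrt{\ln n/n}$ for a constant $c>\sqrt2$. It would be interesting to determine how small $p$ can be before the formula fails.
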